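# Certified mean-field inference for strongly coupled data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed-form expressions for the fields and couplings of an Ising model in terms of empirical one- and two-point functions, with an error bound valid for every dataset. For any fixed pseudocount, their log-likelihood per sample falls short of the exact optimum by at most a constant times the effective rank of the data. This rank is at most the number of samples, and the constant does not depend on the number $N$ of spins. The likelihood and the entropy per spin are therefore asymptotically exact when the effective rank is $o(N)$. In that regime the resummed mean-field method of Jacquin and Rançon has an error proportional to $N$ on every unmagnetized dataset. Our bound is stable under sampling noise and extends to Potts variables. We also prove that, for small pseudocounts, no polynomial-time method improves its worst case by more than a constant factor unless P = NP.

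## I. Introduction

Pairwise maximum-entropy models are a standard description of neural recordings and protein sequences [1,2]. They are hardest to fit when the samples are few or the variables are strongly correlated. In both cases a small number of collective modes dominates the correlation matrix.

Let $\sigma^{(1)},\dots,\sigma^{(M)}\in\{\pm1\}^N$ be the data, with magnetizations $f_i$, pair moments $p_{ij}$ and connected correlations $c_{ij}=p_{ij}-f_if_j$. For rank-deficient data the exact couplings are infinite. The usual remedy is a pseudocount $\alpha\in(0,1)$,

$$f_i^\alpha=(1-\alpha)f_i,\qquad p_{ij}^\alpha=(1-\alpha)p_{ij}+\alpha\delta_{ij}.\tag{1}$$

The inverse problem is then to minimize the cross-entropy

$$\mathcal L[h,J]=\ln Z[h,J]-\sum_ih_if_i^\alpha-\sum_{i<j}J_{ij}p_{ij}^\alpha .\tag{2}$$

Its minimum $\mathcal S$ is the maximum entropy compatible with Eq. (1). We measure the error of a method by

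$$\Delta=\mathcal L[h,J]-\mathcal S,\tag{3}$$

which is the Kullback–Leibler divergence of the exact solution from the inferred model.

Naive mean-field (NMF) inference sets $J_{ij}=-(c^{-1})_{ij}$ [3], and corresponds to the ring diagrams of the small-correlation expansion [4]. It needs a much larger pseudocount than sampling noise would suggest. Barton et al. [5] traced this to a bias of the approximation, using small systems, simulations and a large-component expansion. Jacquin and Rançon [1] resummed a larger class of diagrams. Their resummed mean-field (RMF) couplings are

$$J_{ij}=-(c+D)^{-1}_{ij},\qquad (c+D)^{-1}_{ii}=\frac1{1-f_i^2},\tag{4}$$

where $D$ is diagonal and $c+D$ is positive definite. They found numerically that this remains stable for rank-deficient, strongly coupled data, but gave no error bound.

Rigorous results on parameter recovery assume that the samples come from an Ising model. Their cost grows with the coupling strength, either in samples [6] or in the order of the moments [7]. Replica calculations give optimal single-site estimators at high temperature [8].

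For arbitrary inputs there are variational upper bounds on $\ln Z$ [9,10], and approximate maximum-entropy constructions that match correlations up to a constant factor [11]. Low-rank models can be sampled in time exponential in their rank [12]. Recovering parameters precisely from moments is NP-hard [13]. To our knowledge, no polynomial-time method has been shown to reach $\Delta=o(N)$ on all datasets of rank $o(N)$.

In this paper we obtain such a method, and show that the best error attainable in polynomial time is proportional to the rank. The estimators have familiar forms. One is the projector rule of associative memories [14], and the other is the Gaussian model [15] with a modified pseudocount. What is new is the value of their parameter, the error bound, and its optimality.

In Sec. II we derive the main result, Eq. (16). Section III compares it with RMF and NMF. Section IV treats sampling noise and the Sherrington–Kirkpatrick model, and Sec. V treats Potts variables. Section VI gives the matching computational lower bound, and we conclude in Sec. VII.

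## II. Saturated mean-field approximation

We append a spin $\sigma_0=1$ to every sample and define

$$R=\frac1M\sum_{\tau=1}^M\sigma^{(\tau)}\sigma^{(\tau)\mathsf T},\qquad t=\sqrt{1-\alpha}.$$

This matrix has trace $N+1$, eigenvalues $\lambda_k\ge0$ and rank $r\le M$. The pseudocount turns it into $t^2R+\alpha$, where scalars stand for multiples of the identity. A symmetric matrix $A$ of the same size defines a model through $J_{ij}=A_{ij}$ and $h_i=A_{0i}$, and

$$\mathcal L=\ln\mathcal Z(A)-\ln2-\tfrac12\mathrm{Tr}\,[A(t^2R+\alpha)],\qquad \mathcal Z(A)=\sum_{\sigma\in\{\pm1\}^{N+1}}e^{\sigma^{\mathsf T}A\sigma/2}.\tag{5}$$

We first bound $\mathcal S$ from below. Let $s(m)$ be the entropy of one spin of mean $m$. Draw a sample $\sigma$ from the data, draw independent signs $\eta_0,\dots,\eta_N$ of mean $t$, and set $\sigma_i'=\eta_0\eta_i\sigma_i$. The vector $\sigma'$ has exactly the moments (1). Given $\sigma$ and $\eta_0$, its entropy is $Ns(t)$. Hence

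$$\mathcal S\ge Ns(t).\tag{6}$$

To bound $\mathcal L$ from above, we define

$$\beta=\frac{\operatorname{artanh}t}{t},\qquad \rho=\frac{-\ln(1-t^2)}{t\operatorname{artanh}t}-1,\qquad C_0=\ln\frac2{\sqrt\rho}.\tag{7}$$

Here $\beta>1$ is the inverse temperature at which the Curie–Weiss model has magnetization $t$. Appendix A shows that $t^2/6\le\rho<1$, that $\rho\to1$ as $\alpha\to0$, and that for all real $x$

$$\ln2\cosh x\le s(t)+\frac{\beta t^2}2+\frac{x^2-\rho\,(|x|-\beta t)^2}{2\beta}.\tag{8}$$

Without the term in $\rho$, this is the quadratic bound of Ref. [9].

We combine it with the Gaussian form of the Brascamp–Lieb inequality [16, Theorem 1(i)]. Let $x$ be a centered Gaussian vector with covariance $\Sigma$, and let $w_i>0$ satisfy $\Sigma\preceq\mathrm{diag}(\Sigma_{ii}/w_i)$. Then, for nonnegative measurable $F_i$,

$$\mathbb E\prod_iF_i(x_i)\le\prod_i\big[\mathbb E\,F_i(x_i)^{1/w_i}\big]^{w_i}.\tag{9}$$

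The ordinary Hölder inequality, used for variational inference in Ref. [17], requires $\sum_iw_i\le1$. Equation (9) allows this sum to be as large as the rank of $\Sigma$.

Suppose that $0\preceq A\preceq\beta$ and that $x$ has covariance $A$. We may then take $w_i=A_{ii}/\beta$. For a set $\Omega$ of two real points, let

$$F(x)=\exp\frac{x^2-\rho\,\mathrm{dist}(x,\Omega)^2}{2\beta}.$$

The term $x^2$ cancels the Gaussian density, so that

$$\mathbb E\,F(x_i)^{1/w_i}=\int\frac{dx}{\sqrt{2\pi\beta w_i}}\,e^{-\rho\,\mathrm{dist}(x,\Omega)^2/2\beta w_i}\le\frac2{\sqrt\rho}.$$

A coordinate with $A_{ii}=0$ contributes $F(0)\le1$. Therefore

$$\ln\mathbb E\prod_iF(x_i)\le C_0\,\mathrm{Tr}A/\beta .\tag{10}$$

The Hubbard–Stratonovich identity gives $\mathcal Z(A)=\mathbb E\prod_i2\cosh x_i$. Using Eq. (8) and $\Omega=\{\pm\beta t\}$, we find for a system of any number $n$ of spins

$$\ln\mathcal Z(A)\le n\Big[s(t)+\frac{\beta t^2}2\Big]+C_0\frac{\mathrm{Tr}A}\beta .\tag{11}$$

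We insert this in Eq. (5) with $n=N+1=\mathrm{Tr}R$, and drop the nonpositive terms $s(t)-\ln2$ and $-\alpha\mathrm{Tr}A/2$. For every $A$ with $0\preceq A\preceq\beta$,

$$\mathcal L\le Ns(t)+C_0\frac{\mathrm{Tr}A}\beta+\frac{t^2}2\mathrm{Tr}\,[(\beta-A)R].\tag{12}$$

The first term is exactly the lower bound (6). The other two are small if $A$ saturates at $\beta$ on the dominant modes of the data and vanishes elsewhere. The right-hand side is minimized by

$$A=\beta\,\Pi,\tag{13}$$

where $\Pi$ projects on the eigenvectors of $R$ with $\lambda_k>2C_0/\beta t^2$.

A second choice needs only one matrix inversion:

$$A=\beta-\beta\,[1+(\beta-1)R]^{-1}.$$

By block inversion, the corresponding couplings and fields are

$$J_{ij}=-(c_a^{-1})_{ij},\qquad h=c_a^{-1}f^a,\qquad a=\frac1\beta=\frac{\sqrt{1-\alpha}}{\operatorname{artanh}\sqrt{1-\alpha}}.\tag{14}$$

Here $f^a$ and $c_a=p^a-f^af^{a\mathsf T}$ are computed with the pseudocount $a$ in place of $\alpha$. For this choice $\mathrm{Tr}A=\beta d$ and $\mathrm{Tr}[(\beta-A)R]=\beta d/(\beta-1)$, where

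$$d=\sum_k\frac{(\beta-1)\lambda_k}{1+(\beta-1)\lambda_k}\le r\le M\tag{15}$$

is the effective rank. Since $t^2\beta\le3(\beta-1)$ (Appendix A), Eqs. (6) and (12) give our main result.

*For every dataset and every $\alpha\in(0,1)$, both estimators (13) and (14) satisfy*

$$Ns(t)\le\mathcal S\le\mathcal L\le Ns(t)+C\,d,\qquad C=C_0+\tfrac32\le\ln\frac{22}t .\tag{16}$$

*In particular $\Delta\le Cd$. The estimator (13) also satisfies*

$$\Delta\le\sum_k\min\{C_0,\ \beta t^2\lambda_k/2\}\le r\ln(5/t).\tag{17}$$

For $\alpha\le1/2$ this gives $\Delta\le2M$, however large $N$ is. The bounds are computed from the data, so they certify both the fit and the entropy without any evaluation of $Z$.

The unregularized problem is covered as well. Both choices of $A$ are nondecreasing functions of $R$, and $\mathrm{Tr}(R-1)=0$, so $\mathrm{Tr}[A(R-1)]\ge0$. The cross-entropy on the raw data is therefore at most $\mathcal L$. With $\alpha=N^{-2}$, Eq. (13) has couplings of size $O(\ln N)$ and raw cross-entropy at most $(\ln2+o(1))\,r$. The constant $\ln 2$ is the one in Odlyzko's sharp bound of $2^r$ hypercube vertices in an $r$-dimensional subspace [18].

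## III. Connections with previous analytical approaches

We first consider RMF on data with $f=0$. Its fields vanish, and Eq. (4) says that $1-J=(c+D)^{-1}$, with $J$ zero on the diagonal. Thus $J\prec1$, whatever pseudocount RMF is run with. This implies $\sum_{i<j}J_{ij}p^\alpha_{ij}\le Nt^2/2$, while Jensen's inequality gives $\ln Z\ge N\ln2$. Using Eq. (16) and the series $\ln2-s(t)=\sum_{k\ge1}t^{2k}/[2k(2k-1)]$, we obtain

$$\Delta^{\rm RMF}\ge N\Big[\ln2-\frac{t^2}2-s(t)\Big]-Cd\ \ge\ \frac{Nt^4}{12}-Cd.\tag{18}$$

RMF therefore has an extensive error on every unmagnetized dataset with $d=o(N)$. The error approaches at least $\ln2-\frac12\simeq0.19$ per spin at small pseudocount. The cause is that RMF saturates at $1$, whereas the data require $\beta>1$. This is consistent with the underestimated couplings reported in Ref. [1].

Equation (14) also bears on the large pseudocounts needed by NMF. For small $\alpha$ one has $a\simeq2/\ln(4/\alpha)$, which decays only logarithmically. For $\alpha=2/M$ and $M=10^4$ it is close to $0.2$, the value that Barton et al. [5] obtained from a two-spin criterion.

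No other value works. Suppose that Eq. (14) is used with a fixed $a'\in(0,1)$ in place of $a$. Then $\mathrm{Tr}[A(R-1)]=N/a'+O(r)$. Take the distribution leading to Eq. (6), with mean $m$ in place of $t$, as a trial state in the Gibbs variational principle. It gives

$$\mathcal L\ge Ns(m)+\tfrac12(m^2-t^2)\,\mathrm{Tr}[A(R-1)].$$

For $r=o(N)$ it follows that

$$\frac\Delta N\ge\max_m\Big[s(m)-s(t)+\frac{m^2-t^2}{2a'}\Big]-o(1).$$

The bracket vanishes at $m=t$, with slope $t/a'-\operatorname{artanh}t$. Its maximum is positive unless $a'=a$.

RMF is designed to be accurate at weak correlations, and Eq. (9) gives a certificate there too. In the rest of this section $f$ and $c$ denote the regularized moments. Put $L=\mathrm{diag}(1-f_i^2)$ and $\Gamma=L^{-1/2}(c-L)L^{-1/2}$, and assume that the operator norm $\gamma=\|\Gamma\|$ lies in $(0,1)$. Define

$$\Lambda=(1-\gamma)L,\quad A=\Lambda^{-1}-c^{-1}\succeq0,\quad u=\frac\gamma{1-\gamma^2},\quad\theta_i=\operatorname{artanh}f_i+\frac{uf_i}{L_{ii}}.$$

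We consider the model with weight $\exp(\frac12\dot\sigma^{\mathsf T}A\dot\sigma+\theta\cdot\dot\sigma)$, where $\dot\sigma=\sigma-f$. Its couplings are those of NMF.

In the Hubbard–Stratonovich integral, we absorb a factor $e^{x^{\mathsf T}\Lambda x/2}$ into the Gaussian measure. This produces the prefactor $\det(\Lambda c^{-1})^{-1/2}$ and the covariance $\Lambda^{-1}(c-\Lambda)\Lambda^{-1}$. The associated correlation matrix is $1+\Gamma/\gamma\preceq2$, so Eq. (9) applies with $w_i=\frac12$. Since $\dot\sigma_i^2=L_{ii}-2f_i\dot\sigma_i$, the single-site integrals are

$$\mathbb E\Big[e^{-\Lambda_{ii}x_i^2}\Big(\sum_{\sigma_i}e^{(\theta_i+x_i)\dot\sigma_i}\Big)^2\Big]=\sqrt{\frac{1-\gamma}{1+\gamma}}\;e^{2s(f_i)+u}\,\big\langle e^{u\dot\sigma\dot\sigma'/L_{ii}}\big\rangle_i ,$$

where $\langle\cdot\rangle_i$ averages over two independent spins of mean $f_i$. Subtracting $\frac12\mathrm{Tr}Ac=N\gamma/[2(1-\gamma)]$ gives

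$$\mathcal S\le\mathcal L\le\sum_is(f_i)+\tfrac12\ln\det(1+\Gamma)+\sum_i\delta_i,\tag{19}$$

$$\delta_i=-\tfrac14\ln(1-\gamma^2)-\frac{\gamma u}2+\tfrac12\ln\big\langle e^{u\dot\sigma\dot\sigma'/L_{ii}}\big\rangle_i .$$

The first two terms of the bound (19) form the ring entropy. The terms of order $\gamma^2$ in $\delta_i$ cancel, so $\delta_i=O(\gamma^3)$ at fixed $f_i$. The certificate thus agrees with the RMF entropy through second order in the correlations.

At $f=0$, the RMF entropy is itself a certificate. The energy is affine in each spin and $\cosh y\le e^{y^2/2}$. Replacing the spins one at a time by standard Gaussians therefore gives $Z\le2^N\det(1-J)^{-1/2}$. Since $\mathrm{Tr}Jc=\mathrm{Tr}D$, we get

$$\mathcal L\le N\ln2+\tfrac12\ln\det(c+D)-\tfrac12\mathrm{Tr}D,$$

which is the entropy of Ref. [1]. One can compute all applicable candidates and keep the one with the smallest certificate.

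## IV. Sampling noise and the Sherrington–Kirkpatrick model

We now let the samples be drawn independently from an arbitrary distribution, with moment matrix $\bar R$ and effective rank $\bar d$. We compute Eq. (14) from the samples, and evaluate its error $\bar\Delta$ against the regularized moments of that distribution.

Equations (6) and (12) hold with $\bar R$ in place of $R$. Since $d$ is a concave function of $R$, we have $\mathbb E\,\mathrm{Tr}A/\beta\le\bar d$. For the last term of Eq. (12) we use a leave-one-out argument from ridge regression [19].

Let $H=1+(\beta-1)R$ and let $\sigma$ be a fresh sample, so that $\mathbb E\,\mathrm{Tr}[(\beta-A)\bar R]=\beta\,\mathbb E\,\sigma^{\mathsf T}H^{-1}\sigma$. Put $H'=H+(\beta-1)\sigma\sigma^{\mathsf T}/M$. The Sherman–Morrison formula and $\sigma^{\mathsf T}H^{-1}\sigma\le N+1$ give

$$\sigma^{\mathsf T}H^{-1}\sigma\le\Big[1+\frac{(\beta-1)(N+1)}M\Big]\sigma^{\mathsf T}H'^{-1}\sigma .$$

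Let $R'$ be the moment matrix of all $M+1$ samples. The matrix $H'$ is symmetric in these samples, and $H'\succeq1+(\beta-1)R'$. Using concavity again,

$$\mathbb E\,\sigma^{\mathsf T}H'^{-1}\sigma=\mathbb E\,\mathrm{Tr}[R'H'^{-1}]\le\frac{\bar d}{\beta-1}.$$

Collecting the terms, we obtain

$$\mathbb E\,\bar\Delta\le\bar d\,\Big[C+\frac{\beta(N+1)}{2M}\Big].\tag{20}$$

At fixed $\alpha$ the error per spin is $O(\bar d/N+\bar d/M)$. The number of samples needed is set by the number of collective modes.

As an example, take the benchmark of Ref. [1], the Sherrington–Kirkpatrick model. Its couplings $J^{\rm SK}_{ij}$ are centered Gaussians of variance $g^2/N$, and we allow any fields independent of them. Let $\bar p$ be its $N\times N$ matrix of pair moments. Gaussian integration by parts, followed by the standard bound on the maximum of $2^N$ Gaussians, gives

$$\frac{g^2}{2N}\big(N^2-\mathbb E\,\mathrm{Tr}\,\bar p^2\big)=\mathbb E\Big\langle\sum_{i<j}J^{\rm SK}_{ij}\sigma_i\sigma_j\Big\rangle\le gN .$$

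The top eigenvalue $\bar\lambda_1$ of $\bar R$ is at least $\mathrm{Tr}\,\bar p^2/N$, and $\bar d\le1+(\beta-1)(N+1-\bar\lambda_1)$. Hence

$$\mathbb E\,\bar d\le\beta\,(1+2N/g).\tag{21}$$

With $M$ proportional to $N$, the error per spin of Eq. (14) is $O(1/g+1/N)$, and vanishes deep in the glass phase. In zero field, the argument for Eq. (18) shows that RMF, run on spin-flip symmetrized samples, keeps an error per spin of at least $t^4/12-O(1/g+1/N)$.

## V. The case of Potts variables

For $q\ge3$ states, we represent state $b$ by the vector $e_b\in\mathbb R^q$ with components $\delta_{bb'}-1/q$. A configuration is then a vector in $\mathbb R^{Nq}$. Let $R$ be the empirical second-moment matrix of these vectors. It has trace $N(1-1/q)$ and rank $r\le M$.

We apply the pseudocount site by site: each symbol is kept with probability $t$ and otherwise redrawn uniformly. The moment matrix becomes $t^2R$ plus a positive semidefinite block-diagonal matrix. As before, $\mathcal S\ge Ns_q(t)$, where $s_q(t)$ is the entropy of one noisy symbol given the original.

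Assume that $t>(q-2)/(q-1)$, and set

$$\beta=\frac1t\ln\frac{1+(q-1)t}{1-t}.$$

This value lies above the transition of the mean-field Potts model. By Ellis and Wang [20, Theorem 2.1 and Proposition 2.2], the function $|x|^2/2\beta-\ln\sum_be^{x_b}$ on zero-sum vectors then has exactly the $q$ global minimizers $\beta te_b$, each with a positive definite Hessian. The function grows quadratically at infinity. There is consequently a constant $\rho_q(t)\in(0,1]$ such that

$$\ln\sum_be^{x_b}\le s_q(t)+\frac{\beta t^2}2\Big(1-\frac1q\Big)+\frac{|x|^2-\rho_q\min_b|x-\beta te_b|^2}{2\beta}.$$

Every component of $\beta te_b$ lies in the two-point set $\Omega=\{\beta t(1-1/q),\,-\beta t/q\}$. Hence $\min_b|x-\beta te_b|^2\ge\sum_b\mathrm{dist}(x_b,\Omega)^2$.

Take $A=\beta\Pi$, where $\Pi$ projects on eigenvectors of $R$ with nonzero eigenvalue. The off-diagonal blocks of $A$ are the couplings, and its diagonal blocks give the fields. The Hubbard–Stratonovich variables have zero sum at each site, so Eq. (10) applies to their $Nq$ components with $\rho_q$ in place of $\rho$.

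We recover Eq. (12), with $s_q$ and $C_q=\ln(2/\sqrt{\rho_q})$ in place of $s$ and $C_0$. Keeping the modes with $\lambda_k>2C_q/\beta t^2$ gives

$$\Delta\le\sum_k\min\{C_q,\ \beta t^2\lambda_k/2\}\le C_q\,r.\tag{22}$$

## VI. Optimality among polynomial-time methods

One might hope to reduce the error further by going to higher order. The following result shows that, in the worst case, only the constant can be improved.

*There are absolute constants $\alpha_0,\delta>0$ with the following property. Fix a rational $\alpha\in(0,\alpha_0]$. If a polynomial-time algorithm returns Ising parameters with $\Delta\le\delta r$ for every dataset, then P = NP.*

The algorithm may read the individual samples, so the statement is not restricted to methods based on correlations. Since $d\le r$, it also excludes an error $\delta d$. It differs from the results of Ref. [13] in that it concerns the likelihood, and holds for explicitly given, regularized data.

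The proof is in Appendix B. We construct data whose pair correlations are also produced by a hidden family of states of much larger entropy. A near-optimal model must compensate for that entropy, and in doing so it reveals one bit of the solution of a satisfiability problem.

## VII. Conclusion

We have shown that the regularized inverse Ising problem can be solved in closed form, for arbitrary data, up to an error proportional to the effective rank. For small pseudocounts this order is optimal unless P = NP. On unmagnetized data of subextensive effective rank, the method removes an extensive error of the resummed mean-field approximation.

The results have limits. They control the likelihood and the entropy, and do not imply that individual couplings or correlations are recovered. When $d$ is comparable to $N$, Eq. (16) allows an extensive error, and we do not claim that Eq. (14) is then better than RMF. For Potts variables we have treated only a sitewise pseudocount smaller than $1/(q-1)$. All results are analytical, and tests on biological data remain to be done.

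## Appendix A: Single-spin inequalities

Let $\xi=\beta t=\operatorname{artanh}t$ and $G(x)=x^2/2\beta-\ln2\cosh x$. Then $G'(\xi)=0$ and $G(\xi)=-s(t)-\beta t^2/2$. For $x\ge0$,

$$\frac{G(x)-G(\xi)}{(x-\xi)^2}=\int_0^1(1-y)\,G''\big(\xi+y(x-\xi)\big)\,dy .$$

The function $G''=1/\beta-\cosh^{-2}x$ increases on $[0,\infty)$, so the ratio is smallest at $x=0$. There it equals $(\ln\cosh\xi-\xi t/2)/\xi^2=\rho/2\beta$. Since $G$ is even, this proves Eq. (8).

The expression $\rho=2\ln\cosh\xi/(t\xi)-1$ shows that $\rho<1$ and that $\rho\to1$ as $t\to1$. For the lower bound on $\rho$, compare the series

$$\rho\,t\xi=\sum_{k\ge2}\frac{(k-1)\,t^{2k}}{k(2k-1)},\qquad\frac{t^2}6\,t\xi=\sum_{k\ge2}\frac{t^{2k}}{6(2k-3)} .$$

The first dominates term by term, because $(k-2)(10k-9)\ge0$. Thus $\rho\ge t^2/6$ and $C_0\le\ln(2\sqrt6/t)$. Similarly,

$$t^2\beta=\sum_{k\ge1}\frac{t^{2k}}{2k-1}\le3\sum_{k\ge1}\frac{t^{2k}}{2k+1}=3(\beta-1).$$

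## Appendix B: Proof of the computational lower bound

We reduce from positive one-in-three satisfiability, which is NP-complete [21]. Given triples of variables $y_1,\dots,y_m\in\{0,1\}$, one seeks an assignment with exactly one $1$ in each triple.

Suppose that the values $b_1,\dots,b_{j-1}$ of the first variables extend to a solution. Let $\omega_b$ be the number of such extensions with $y_j=b$. It suffices to find a bit $b$ with $\omega_b>0$, since repeating this $m$ times produces a solution.

**An algebraic system.** Let $K$ be $m$ plus the number of triples plus a large constant. For $b\in\{0,1\}$, consider the following equations over $\mathbb F_7$, in unknowns $u$, $y_i$ and $z_1,\dots,z_K$:

$$u^2=u,\qquad y_i^2=uy_i,\qquad(1-u)z_l=0,$$

$$y_i=b_iu\ \ (i<j),\qquad y_j=bu,\qquad y_i+y_{i'}+y_{i''}=u\ \text{ for each triple}.$$

If $u=0$, all unknowns vanish. If $u=1$, the $y_i$ solve the instance and the $z_l$ are free. There are thus $1+\omega_b7^K$ solutions.

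**Hiding the solution.** We use polynomial secret sharing, as in multiparty computation and zero-knowledge proofs [22]. Replace each unknown by a polynomial $X$ of degree at most two whose value at $0$ is that unknown. Five parties $k=1,\dots,5$ hold the shares $X(k)$.

A polynomial of degree at most four is determined by its five values. By Lagrange interpolation, each equation above therefore becomes a condition $\sum_kF_k=0$, where $F_k$ depends on $b$ and on at most four shares of party $k$. The requirement that five shares come from a polynomial of degree at most two gives two more conditions of this form per unknown.

For each condition, introduce an antisymmetric array $\phi_{kl}\in\mathbb F_7$ and impose

$$\sum_l\phi_{kl}=F_k\qquad(k=1,\dots,5).\tag{B1}$$

These are flow equations on the complete graph with five vertices. They have $7^6$ solutions if $\sum_kF_k=0$, and none otherwise. Party $k$ sees $b$, its own shares, and its flows $\phi_{kl}$.

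Fix $b$ and a solution of the algebraic system, and choose the polynomials and flows uniformly. The shares of any two parties are uniform and independent. Given all shares, the flows seen by these two parties are uniform subject to their own two equations (B1), because each such choice extends in exactly seven ways to the remaining triangle. The joint law of what two parties see is therefore independent of the solution.

**The dataset.** Introduce a Boolean indicator for each value of $b$, of each share and of each flow. For each condition and party, also introduce an indicator for each joint value of the local variables that satisfies that party's equation (B1). Require that the indicators in each family sum to one, and that joint and single-variable indicators have consistent marginals. These are linear equations over the integers.

Represent each indicator $I$ by a spin $x_0(1-2I)$, where $x_0$ is a reference spin. We obtain $n=\Theta(K)$ spins and $O(n)$ homogeneous equations $v\cdot x=0$, with integer vectors $v$ of bounded norm. The set $\mathcal X_b$ of solutions with a given $b$ has size

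$$|\mathcal X_b|=2\cdot7^B(1+\omega_b7^K),\tag{B2}$$

where $B$ does not depend on $b$.

Each indicator is determined by what one party sees. The uniform law on $\mathcal X_b$ therefore has zero means, and the same pair moments $p^{(b)}$ as the encoding of the zero solution.

In that encoding, each indicator depends on $b$ and on at most $14$ independent uniform symbols of $\mathbb F_7$. We draw these symbols from a $28$-wise independent sample space of polynomial size, for example by evaluating polynomials of degree below $28$ over an extension field. Taking all values of $b$ and $x_0$ gives an explicit dataset with zero means and pair moments $(p^{(0)}+p^{(1)})/2$.

Finally, repeat each spin $\nu=2n^3+1$ times. The resulting dataset has $N=n\nu$ spins and rank $r\le n+1$.

**Upper bound on $\mathcal S$.** Draw $\sigma$ from the exact solution, which has entropy $\mathcal S$ and is invariant under a global flip. Let $\mu_i$ be the mean of block $i$, and let $\hat x_i$ be its sign. Then $\mathbb E\mu_i^2=t^2+\alpha/\nu$.

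As a function of $\mu^2$, the entropy $s(\mu)$ has slope $-\beta/2$ at $t^2$ and second derivative at most $-1/6$. Using Eq. (6), and counting the configurations of each block at fixed mean,

$$Ns(t)\le\mathcal S\le\sum_i\big[\ln(\nu+1)+\nu\,\mathbb E\,s(\mu_i)\big]\le Ns(t)+n\ln(\nu+1)-\frac\nu{12}\sum_i\mathbb E(\mu_i^2-t^2)^2 .$$

It follows that $\mathbb E|\mu-t\hat x|^2=O(n\ln\nu/\nu)$.

For each equation $v\cdot x=0$, the prescribed moments give $\mathbb E(v\cdot\mu)^2=\alpha|v|^2/\nu$. Since $v\cdot\hat x$ is an integer, Markov's inequality and a union bound show that $\hat x\in\mathcal X_0\cup\mathcal X_1$ with probability $1-O(n^2\ln\nu/\nu)=1-o(1)$.

The reference block and a block encoding $b$ are uncorrelated, so each $\mathcal X_b$ has probability $\frac12+o(1)$. The entropy of $\hat x$ is therefore at most $\frac12\ln(|\mathcal X_0||\mathcal X_1|)+o(n)$.

Now apply Eq. (11) to a single block, with all entries of $A$ equal to $\beta/\nu$. By the Gibbs inequality, the block has entropy at most $\nu s(t)+C_0$. Its sign has entropy $\ln2$. Writing $\varepsilon=C_0-\ln2=-\frac12\ln\rho$, we conclude that

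$$\mathcal S\le Ns(t)+\tfrac12\ln(|\mathcal X_0||\mathcal X_1|)+\varepsilon n+o(n).\tag{B3}$$

**Lower bound on $\mathcal L$.** Take $x$ uniform in $\mathcal X_b$, repeat each spin $\nu$ times, and flip each copy independently with probability $(1-t)/2$. A majority vote recovers $x$ with exponentially small error probability, so this distribution has entropy $Ns(t)+\ln|\mathcal X_b|-o(n)$.

Let $E_b$ be the mean, under this distribution, of the log-weight $\sum_i h_i\sigma_i+\sum_{i<i'}J_{ii'}\sigma_i\sigma_{i'}$ of the model returned by the algorithm. It depends only on $p^{(b)}$, so it is computable in polynomial time. We have $\mathcal L=\ln Z-(E_0+E_1)/2$, and the Gibbs principle gives

$$\ln Z\ge Ns(t)+\ln|\mathcal X_b|+E_b-o(n).$$

Together with Eq. (B3), this yields

$$\Delta\ge\tfrac12(E_b-E_{1-b})+\tfrac12\ln\frac{|\mathcal X_b|}{|\mathcal X_{1-b}|}-\varepsilon n-o(n).\tag{B4}$$

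Suppose that $\omega_b>0$ and $\omega_{1-b}=0$. By Eq. (B2), the logarithm is at least $K\ln7\ge\kappa n$ for an absolute constant $\kappa>0$. Set $\delta=\kappa/8$, and choose $\alpha_0$ so that $\varepsilon\le\kappa/8$ for all $\alpha\le\alpha_0$. This is possible because $\rho\to1$.

The guarantee $\Delta\le\delta r$ and Eq. (B4) then force $E_b<E_{1-b}$. If both $\omega_0$ and $\omega_1$ are positive, either bit will do. Choosing the bit with the smaller $E_b$ therefore always preserves satisfiability, which completes the proof.
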